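\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Diameter two properties via complete multipartite graphs]{Separating diameter two properties in spaces of Lipschitz functions by complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Haller, Ostrak, and P\~oldvere that the diameter two property, the strong diameter two property, and the symmetric strong diameter two property are distinct for spaces of Lipschitz functions. The complete bipartite and tripartite graphs with infinite parts provide the two separating examples. With infinitely many parts, one gets the diameter two property together with arbitrarily small convex combinations of weak$^*$ slices. We also give short proofs of their results that $\Lip_0(K_n)$ has the symmetric strong diameter two property and that local norm-one functions are Daugavet points.
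\end{abstract}
\maketitle

\section{Introduction}

For a real Banach space $X$, write $B_X$ for its closed unit ball and $S_X$ for its unit sphere. The \emph{slices} of $B_X$ are the sets $\{x\in B_X\colon x^*(x)>1-\alpha\}$ with $x^*\in S_{X^*}$ and $\alpha>0$. Following \cite{ALN} and \cite{ANP}, one says that $X$ has the
\begin{itemize}
\item \emph{diameter $2$ property} (D2P) if all nonempty relatively weakly open subsets of $B_X$ have diameter $2$;
\item \emph{strong diameter $2$ property} (SD2P) if all finite convex combinations of slices of $B_X$ have diameter $2$;
\item \emph{symmetric strong diameter $2$ property} (SSD2P) if, given slices $S_1,\dotsc,S_n$ of $B_X$ and $\eps>0$, one can find $f_i\in S_i$ and $g\in B_X$ such that $\|g\|>1-\eps$ and $f_i\pm g\in S_i$ for all $i$.
\end{itemize}
In a dual space, allowing only \emph{weak$^*$ slices}, that is, slices defined by elements of the predual, gives the weaker properties $w^*$-SD2P and $w^*$-SSD2P.

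Let $M$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ vanishing at $0$, normed by the Lipschitz constant, form the Banach space $\Lip_0(M)$. It is the dual of $\mathcal F(M)$, the closed linear span of the evaluation functionals $\delta_x$. For $x\neq y$, the element $m_{x,y}=(\delta_x-\delta_y)/d(x,y)$ of $\mathcal F(M)$ has norm one.

In \cite{PR}, Proch\'azka and Rueda Zoca characterised the $w^*$-SD2P of $\Lip_0(M)$ by a metric condition, the long trapezoid property. In \cite{O}, Ostrak did the same for the $w^*$-SSD2P and showed that the two properties differ. In \cite{LR}, Langemets and Rueda Zoca, extending results of \cite{CCGMR}, obtained the SSD2P for all $M$ that are unbounded or not uniformly discrete. In \cite[Theorem~1.3]{HOP}, Haller, Ostrak, and P\~oldvere proved the following separation theorem, which is our main subject.

\begin{thm}\label{thm:main}
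There is a space $\Lip_0(M)$ with the SD2P but without the $w^*$-SSD2P, and there is one with the D2P but without the $w^*$-SD2P. In particular, no two of the D2P, the SD2P, and the SSD2P coincide for spaces of Lipschitz functions.
\end{thm}

The proof in \cite{HOP} treats two unrelated examples. Its positive parts represent functionals by finitely additive measures through the de Leeuw transform. For the SD2P, they also use a sequential long trapezoid property, Lipschitz extension, and the duality with octahedral norms. Its negative parts rest on the characterisations in \cite{PR} and \cite{O}. Further separations are due to Haller, Kaasik, and Ostrak \cite{HKO1,HKO2}. These include another space with the SD2P but without the SSD2P \cite[Example~3.1]{HKO1}, for which the SD2P is again obtained by means of measures.

Our proof, in Section~\ref{sec:main}, uses none of these tools. Both examples are complete multipartite graphs. One lemma, which changes a function at two points, gives both positive assertions, and one estimate on slices gives both negative ones.

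Sections~\ref{sec:Kn} and~\ref{sec:Daugavet}, which are not needed for Theorem~\ref{thm:main}, contain short proofs of the other two results announced in \cite{HOP}, namely \cite[Theorems~1.2 and~1.4]{HOP}. Here $K_n$ is the set $\{0,1,\dotsc,n\}^{\N}$ with the supremum metric.

\begin{thm}\label{thm:Kn}
All the spaces $\Lip_0(K_n)$, $n\in\N$, have the SSD2P.
\end{thm}

\begin{thm}\label{thm:Daugavet}
For any pointed metric space $M$, the local functions in $S_{\Lip_0(M)}$ are Daugavet points.
\end{thm}

The case $n\neq2$ of Theorem~\ref{thm:Kn} goes back to \cite{LR}, and Theorem~\ref{thm:Daugavet} answered a question of Jung and Rueda Zoca \cite{JR}.

All we need to know about the weak topology of $\Lip_0(M)$ is the following observation of Cascales et al.\ \cite[Lemma~1.5]{CCGMR}, who also applied it to diameter two properties. We include the proof.

\begin{lemma}\label{lem:weak}
Let $h,h_1,h_2,\dotsc\in B_{\Lip_0(M)}$. If the sets $\{x\colon h_m(x)\neq h(x)\}$, $m\in\N$, are pairwise disjoint, then $h_m\to h$ weakly.
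\end{lemma}

\begin{proof}
Given $x,y\in M$, all but at most two of the functions $h_m-h$ vanish at both $x$ and $y$. Hence every finite sum $\sum_m\pm(h_m-h)$ has norm at most $4$. Thus $\sum_m|F(h_m-h)|\leq4\|F\|$ for every $F\in\Lip_0(M)^*$.
\end{proof}

\section{Complete multipartite graphs separate the three properties}\label{sec:main}

For $k\in\{2,3,\dotsc,\infty\}$, let $M_k$ be the union of $k$ pairwise disjoint countably infinite sets $P_1,P_2,\dotsc$, called \emph{parts}. Points in different parts are at distance $1$, and distinct points in the same part are at distance $2$. Choose any base point. Two points of the same part are at distance $1$ from a common third point, so
\[
\|f\|=\sup\{|f(x)-f(y)|\colon \text{$x$ and $y$ lie in different parts}\}
\]
for every $f\in\Lip_0(M_k)$. Theorem~\ref{thm:main} is contained in the following statement.

\begin{thm}\label{thm:graphs}
\leavevmode
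\begin{enumerate}
\item[(a)] The space $\Lip_0(M_2)$ has the SD2P and fails the $w^*$-SSD2P.
\item[(b)] For $3\leq k\leq\infty$, the space $\Lip_0(M_k)$ has the D2P and fails the $w^*$-SD2P.
\end{enumerate}
\end{thm}

In the proof, $B$ denotes the closed unit ball of $\Lip_0(M_k)$. We use the following lemma.

\begin{lemma}\label{lem:two}
For every $f\in B$, there is a part $P$ with the following property. Whenever $u\in P$ and $v\notin P$ are different from $0$, there are $f^+,f^-\in B$ that agree with $f$ outside $\{u,v\}$ and satisfy $f^\pm(u)-f^\pm(v)=\pm1$.
\end{lemma}

\begin{proof}
We first find a part $P$ outside which $f$ varies by at most $1$. If $f$ varies by at most $1$ on all of $M_k$, any part will do. Otherwise, $f(x)-f(x')>1$ for some $x$ and $x'$, which must lie in a common part $P$. For all $y,y'\notin P$, we then have
\[
f(y)-f(y')\leq\bigl(f(x')+1\bigr)-\bigl(f(x)-1\bigr)<1.
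\]

Put $c=\inf f(M_k\setminus P)$. Then $f(M_k\setminus P)\subset[c,c+1]$. Each point of $P$ is at distance $1$ from all points outside $P$, so $f(P)\subset[c-1,c+1]$. Set
\[
f^+(u)=c+1,\qquad f^+(v)=c,\qquad f^+=f\ \text{ elsewhere}.
\]
All values of $f^+$ are within $1$ of $f^+(v)$, and all its values outside $P$ are within $1$ of $f^+(u)$. Hence $f^+\in B$. To get $f^-$, apply this construction to $-f$, with the same $P$, and change the sign of the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
\emph{The D2P for every $k$.}
Let $W$ be a relatively weakly open subset of $B$, let $f\in W$, and let $P$ be as in Lemma~\ref{lem:two}. Choose pairwise distinct points $u_m\in P$ and $v_m\notin P$, $m\in\N$, all different from $0$, and let $f_m^\pm$ be the corresponding functions. By Lemma~\ref{lem:weak}, both $f_m^+$ and $f_m^-$ lie in $W$ for large $m$. Their distance is $2$, as one sees at the pair $u_m,v_m$.

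\smallskip
\emph{The SD2P for $k=2$.}
If one of the two parts has the property in Lemma~\ref{lem:two}, then so does the other: interchange $u$ with $v$, and $f^+$ with $f^-$. Thus the same points $u_m\in P_1$ and $v_m\in P_2$ serve for every $f\in B$. Given a convex combination $\sum_{i=1}^n\lambda_iS_i$ of slices, pick $f_i\in S_i$. As above, for large $m$ we have $f_{i,m}^\pm\in S_i$ for all $i$. The functions $\sum_i\lambda_if_{i,m}^+$ and $\sum_i\lambda_if_{i,m}^-$ are at distance $2$, again because of the pair $u_m,v_m$.

\smallskip
For the negative assertions, let $\eps>0$, fix distinct points $a_j,b_j$ in each part $P_j$, and consider the weak$^*$ slices
\[
T_j=\{f\in B\colon f(a_j)-f(b_j)>2-\eps\}
\]
defined by $m_{a_j,b_j}$. If $f\in T_j$ and $x\notin P_j$, then $f(x)\leq f(b_j)+1<f(a_j)-1+\eps$. Therefore
\begin{equation}\label{eq:rigid}
1-\eps<f(a_j)-f(x)\leq1\qquad\text{for all $f\in T_j$ and $x\notin P_j$.}
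\end{equation}

\emph{Failure of the $w^*$-SD2P for $k\geq3$.}
Let $n$ be an integer with $3\leq n\leq k$, and let $f_j\in T_j$ for $j=1,\dotsc,n$. If $x$ and $y$ lie in different parts, then at least $n-2$ of the parts $P_1,\dotsc,P_n$ contain neither of them. For these indices, \eqref{eq:rigid} gives $|f_j(x)-f_j(y)|<\eps$. Hence $\|\frac1n\sum_jf_j\|\leq\frac2n+\eps$, and so
\begin{equation}\label{eq:diam}
\operatorname{diam}\frac{T_1+\dotsb+T_n}{n}\leq\frac4n+2\eps.
\end{equation}
This is less than $2$ for $n=3$ and $\eps=1/4$.

\smallskip
\emph{Failure of the $w^*$-SSD2P for $k=2$.}
Suppose that $f_j\pm g\in T_j$ for $j=1,2$. Applying \eqref{eq:rigid} to $f_j+g$ and $f_j-g$ and subtracting, we get $|g(a_j)-g(x)|<\eps/2$ for all $x\notin P_j$. Thus, for $x\in P_1$ and $y\in P_2$,
\[
|g(x)-g(y)|\leq|g(x)-g(a_2)|+|g(a_2)-g(a_1)|+|g(a_1)-g(y)|<\tfrac32\eps.
\]
For $\eps=1/4$, this gives $\|g\|\leq3/8<1-\eps$.
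\end{proof}

\noindent\emph{Remarks.}
(1) By \eqref{eq:diam}, the unit ball of $\Lip_0(M_\infty)$ contains convex combinations of weak$^*$ slices of arbitrarily small diameter, although the space has the D2P. Banach spaces with the D2P and arbitrarily small convex combinations of slices were constructed by renorming in \cite{BLR}. We are not aware of an earlier example of the form $\Lip_0(M)$.

(2) The graph $M_2$ arises from Ostrak's bipartite graph \cite[Example~3.1]{O}, which is the one used in \cite{HOP}, by adding all missing edges between the two sides. The idea of modifying a function at two adjacent points, whose location depends on the function, is already present in \cite[Example~3.6]{HOP}.

\section{A retraction argument for the spaces $\Lip_0(K_n)$}\label{sec:Kn}

We borrow the sets $A_m$ and the points $u_m,v_m$ below from \cite[proof of Proposition~2.5]{HOP}. A retraction replaces the trapezoid inequalities and the extension procedure used there.

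\begin{proof}[Proof of Theorem~\ref{thm:Kn}]
Take the zero sequence as the base point. Two points of $K_n$ at distance $l$ are joined by $l$ steps of length $1$. It therefore suffices to check Lipschitz conditions on \emph{adjacent} points, that is, points at distance $1$. For $m\in\N$, put $I_m=\{2m-1,2m\}$ and
\begin{gather*}
A_m=\bigl\{x\in K_n\colon \emptyset\neq\{j\colon x_j=n\}\subset I_m\bigr\},\\
u_m=ne_{2m-1}+(n-1)e_{2m},\qquad v_m=(n-1)e_{2m-1}+ne_{2m}.
\end{gather*}
The sets $A_m$ are pairwise disjoint and omit $0$, and $u_m,v_m$ are adjacent points of $A_m$. The function $g_m=\frac12(\mathbf 1_{\{u_m\}}-\mathbf 1_{\{v_m\}})$ has norm one.

Let $r_m\colon K_n\to K_n$ fix the points outside $A_m$ and, for points of $A_m$, replace each coordinate equal to $n$ by $n-1$. This map is $1$-Lipschitz. Indeed, if $x$ and $y$ are adjacent and one of $x_j,y_j$ is changed, then both belong to $\{n-1,n\}$ before and after the change.

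Let $N_m$ be the set of points within distance $1$ of $u_m$ or $v_m$. Then $r_m(N_m)$ has diameter at most $1$. This is trivial for $n=1$. For $n\geq2$, every $x\in N_m$ satisfies $x_j\leq1<n$ for $j\notin I_m$ and $x_j\geq n-2$ for $j\in I_m$. So the coordinates of $r_m(x)$ lie in $\{0,1\}$ outside $I_m$ and in $\{n-2,n-1\}$ on $I_m$.

Now let $h\in B_{\Lip_0(K_n)}$. The $1$-Lipschitz function $h\circ r_m$ maps $N_m$ into an interval $[c-\frac12,c+\frac12]$. Let $f_m$ equal $c$ on $\{u_m,v_m\}$ and $h\circ r_m$ elsewhere. The functions $f_m\pm g_m$ map $N_m$ into the same interval. Every adjacent pair either lies in $N_m$ or avoids $\{u_m,v_m\}$, so $\|f_m\pm g_m\|\leq1$. Since $f_m\pm g_m=h$ outside $A_m$, Lemma~\ref{lem:weak} shows that $f_m\pm g_m\to h$ weakly.

Given finitely many slices $S_i$, apply this to functions $h_i\in S_i$, noting that $g_m$ does not depend on $i$. For large $m$, we get $f_{i,m}\pm g_m\in S_i$ for all $i$, and $f_{i,m}\in S_i$ by convexity.
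\end{proof}

\section{Local functions are Daugavet points}\label{sec:Daugavet}

A function $f\in S_{\Lip_0(M)}$ is \emph{local} if there are points $u_n\neq v_n$ with $d(u_n,v_n)\to0$ and $f(m_{v_n,u_n})\to1$. It is a \emph{Daugavet point} if $\sup_{g\in S}\|f-g\|=2$ for every slice $S$ of the unit ball.

Modifying a function on small disjoint balls or annuli is the method of \cite[Theorem~3.1]{IKW} and \cite[Proposition~4.2]{HOP}. Here one explicit formula replaces the three extension arguments in \cite{HOP}.

\begin{proof}[Proof of Theorem~\ref{thm:Daugavet}]
Passing to the completion does not change $\Lip_0(M)$, so assume that $M$ is complete. Let $f$, $u_n$, and $v_n$ be as in the definition of locality, and let $S$ be a slice. Fix $h\in S$ with $\|h\|<1$, and any $\lambda$ with $\|h\|<\lambda<1$.

After passing to a subsequence, either $(u_n)$ converges to a point $p$, or $(u_n)$ is $r$-separated for some $r>0$. Put $p_n=p$ in the first case and $p_n=u_n$ in the second. In both cases, $d(u_n,p_n)\to0$ and $d(v_n,p_n)\to0$. Define
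\begin{align*}
\varphi_n(x)&=h(p_n)+\lambda\bigl(d(x,v_n)-d(p_n,v_n)\bigr),\\
g_n(x)&=\min\Bigl\{\max\bigl\{h(x),\,\varphi_n(u_n)-d(x,u_n)\bigr\},\ \varphi_n(v_n)+d(x,v_n)\Bigr\}.
\end{align*}
The function $g_n$ is $1$-Lipschitz, with $g_n(u_n)\geq\varphi_n(u_n)$ and $g_n(v_n)\leq\varphi_n(v_n)$. Hence $g_n(u_n)-g_n(v_n)\geq\lambda d(u_n,v_n)$.

Suppose that $g_n(x)\neq h(x)$. Then $d(x,w)<|h(x)-\varphi_n(w)|$ for some $w\in\{u_n,v_n\}$. Since $h$ and $\varphi_n$ are $\lambda$-Lipschitz and agree at $p_n$, it follows that
\[
|d(x,p_n)-d(w,p_n)|\leq d(x,w)<\lambda\bigl(d(x,p_n)+d(w,p_n)\bigr).
\]
Thus $w\neq p_n$ and
\[
\frac{1-\lambda}{1+\lambda}\,d(w,p_n)<d(x,p_n)<\frac{1+\lambda}{1-\lambda}\,d(w,p_n).
\]
Consequently, $g_n=h$ outside an annulus $\{x\colon s_n<d(x,p_n)<t_n\}$ with $s_n>0$ and $t_n\to0$. Pass to a subsequence along which these annuli are pairwise disjoint: arrange $t_{n+1}\leq s_n$ in the first case and $t_n<r/2$ in the second. After discarding at most one index, none of them contains $0$, so $g_n\in B_{\Lip_0(M)}$.

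By Lemma~\ref{lem:weak}, $g_n\in S$ for large $n$. Moreover,
\[
\|g_n-f\|\geq(g_n-f)(m_{u_n,v_n})\geq\lambda+f(m_{v_n,u_n})\longrightarrow\lambda+1.
\]
As $\lambda$ can be taken arbitrarily close to $1$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALN} T.~A. Abrahamsen, V.~Lima, and O.~Nygaard, \emph{Remarks on diameter 2 properties}, J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem{ANP} T.~A. Abrahamsen, O.~Nygaard, and M.~P\~oldvere, \emph{New applications of extremely regular function spaces}, Pacific J. Math. \textbf{301} (2019), 385--394.

\bibitem{BLR} J.~Becerra Guerrero, G.~L\'opez-P\'erez, and A.~Rueda Zoca, \emph{Extreme differences between weakly open subsets and convex combinations of slices in Banach spaces}, Adv. Math. \textbf{269} (2015), 56--70.

\bibitem{CCGMR} B.~Cascales, R.~Chiclana, L.~C. Garc\'ia-Lirola, M.~Mart\'in, and A.~Rueda Zoca, \emph{On strongly norm attaining Lipschitz maps}, J. Funct. Anal. \textbf{277} (2019), 1677--1717.

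\bibitem{HKO1} R.~Haller, J.~K. Kaasik, and A.~Ostrak, \emph{Separating diameter two properties from their weak-star counterparts in spaces of Lipschitz functions}, arXiv:2404.11430.

\bibitem{HKO2} R.~Haller, J.~K. Kaasik, and A.~Ostrak, \emph{The local diameter two property and the diameter two property in spaces of Lipschitz functions}, arXiv:2501.10082.

\bibitem{HOP} R.~Haller, A.~Ostrak, and M.~P\~oldvere, \emph{Diameter two properties for spaces of Lipschitz functions}, arXiv:2205.13287.

\bibitem{IKW} Y.~Ivakhno, V.~Kadets, and D.~Werner, \emph{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. \textbf{101} (2007), 261--279.

\bibitem{JR} M.~Jung and A.~Rueda Zoca, \emph{Daugavet points and $\Delta$-points in Lipschitz-free spaces}, arXiv:2010.09357.

\bibitem{LR} J.~Langemets and A.~Rueda Zoca, \emph{Octahedral norms in duals and biduals of Lipschitz-free spaces}, arXiv:1905.09061.

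\bibitem{O} A.~Ostrak, \emph{Characterisation of the weak-star symmetric strong diameter 2 property in Lipschitz spaces}, arXiv:1908.10348.

\bibitem{PR} A.~Proch\'azka and A.~Rueda Zoca, \emph{A characterisation of octahedrality in Lipschitz-free spaces}, arXiv:1612.03808.

\end{thebibliography}

\end{document}
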